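\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\IC}{\mathrm{IC}}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sU}{\mathsf U}\newcommand{\sZ}{\mathsf Z}\newcommand{\sS}{\mathsf S}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sN}{\mathsf N}\newcommand{\sK}{\mathsf K}
\newcommand{\M}{\mathbb M}\newcommand{\V}{\mathbb V}\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathcal W}\newcommand{\cO}{\mathcal O}
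\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\fu}{\mathfrak u}\newcommand{\fb}{\mathfrak b}\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}\newcommand{\fq}{\mathfrak q}
\newcommand{\LO}{\check L(\cO)\rtimes\mathbb G_m}

\title{Equivariant Levi restriction with integral and modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P=LU_P$ be a parabolic subgroup of a split reductive group $G$, and let $i\colon\Gr_L\to\Gr_G$ be the inclusion of the dual affine Grassmannians. Macerato, Wei and Yu identified the loop-equivariant cohomology of $i^!\IC_{\rm reg}$, over $\C$, with the ring of partial Whittaker differential operators on $G/U$. We prove such an identification over $\Z[1/N]$ and in positive characteristic. Our set of excluded odd primes is optimal: it consists of the bad primes and those dividing the torsion of $\pi_1(\check G)$. The result follows from a finer one, valid for the same coefficients: the equivariant Ext groups from spherical sheaves on $\Gr_L$ to $i^!\IC_{\rm reg}$ assemble into $D_\hbar(G/U_P)$. Over $\C$ we also determine the functor $i^!$ on the whole derived Satake category.
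\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Equivariant geometric Satake}
Let $G$ be a split connected reductive group over $\Z$, with weight lattice $\Lambda$, coweight lattice $\check\Lambda$ and root system $R$. Let $\check G$ be the complex dual group, $\Gr_G$ its affine Grassmannian, and $\cO=\C[[t]]$. For a noetherian ring $k$ of finite global dimension, geometric Satake \cite{MV} attaches to a $G_k$-module $V$ a perverse sheaf $\IC_V$ with coefficients in $k$. We use this notation even when $\IC_V$ is not semisimple. The regular representation gives a ring ind-object $\IC_{\rm reg}$.

For $k=\C$, Bezrukavnikov and Finkelberg \cite{BF} described the $\check G(\cO)\rtimes\mathbb G_m$-equivariant derived category by Harish-Chandra bimodules over the asymptotic enveloping algebra $U_\hbar(\fg)$. In their description, cohomology becomes Kostant--Whittaker reduction.

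\subsection{Equivariant corestriction to a Levi}
Fix $T\subset B=TU\subset P=LU_P$, and let $i\colon\Gr_L\to\Gr_G$ be the inclusion. Let $\psi_L$ be a character of $\fu$ that is trivial on $\fu_P$ and non-degenerate for $L$. The main theorem of Macerato--Wei--Yu \cite{MWY} is an algebra isomorphism, for $k=\C$,
\begin{equation}\label{eq:MWY}
D_\hbar(G/U,\psi_L)\cong H^\bullet_{\LO}(\Gr_L,i^!\IC_{\rm reg}).
\end{equation}
The case $L=T$ is due to Ginzburg--Riche \cite{GR}, and the case $\hbar=0$ to Macerato \cite{Ma}. Two questions remain: for which coefficients does \eqref{eq:MWY} hold, and what is the complex $i^!\IC_{\rm reg}$ itself?

The results known to us in positive characteristic have $\hbar=0$. Riche \cite{Ri} treats $L=G$, and Mautner--Riche \cite[Proposition 1.9]{MR} treat $L=T$ for tilting modules.

On the second question, Ginzburg \cite[Theorem 2.1.2]{Gi25} described corestriction along any homomorphism of reductive groups, in characteristic zero and at $\hbar=0$. He also announced a quantum version. His kernel is built from regular centralizers; for a Levi subgroup it is $\cO(T^*(G/U_P))$, by Gannon \cite{Ga}. The recent preprint \cite{ELI} concerns related quantum algebras. We know it only in part, and we claim no priority for the case $k=\C$ of what follows.

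\subsection{Main result}
Call a prime $p$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $p$ is good for $G$;
\item[(ii)] $\pi_1(\check G)=\Lambda/\Z R$ has no $p$-torsion;
\item[(iii)] in case $p=2$, the group $\check\Lambda/\Z\check R$ has no $2$-torsion.
\end{enumerate}
Let $\Z'$ be obtained from $\Z$ by inverting the finitely many other primes. For example, $\Z'=\Z$ for $GL_n$. A \emph{lattice} is a representation that is free of finite rank over $\Z'$. Put
\[
\M_P=U_\hbar(\fg)/U_\hbar(\fg)\fu_P,\qquad \M(\psi_L)=U_\hbar(\fg)/U_\hbar(\fg)\fu^{\psi_L},
\]
where $\fu^{\psi_L}=\{x-\psi_L(x)\mid x\in\fu\}$. Then $D_\hbar(G/U_P)=(\cO(G)\otimes\M_P)^{U_P}$ and $D_\hbar(G/U,\psi_L)=(\cO(G)\otimes\M(\psi_L))^U$.

\begin{theorem}\label{thm:main}
Let $k$ be a noetherian $\Z'$-algebra of finite global dimension. Let $V$ be a $G$-lattice with a good filtration and $E$ an $L$-lattice with a Weyl filtration. Extend scalars to $k$.
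\begin{enumerate}
\item[(a)] There are isomorphisms
\[
\Phi_{E,V}\colon\Hom_P(E,V\otimes\M_P)\xrightarrow{\ \sim\ }\Ext^\bullet_{\LO}(\IC_E,i^!\IC_V),
\]
compatible with composition and with convolution. As $V$ exhausts $\cO(G)$ and $E^*$ exhausts $\cO(L)$, they give a $G\times L$-equivariant algebra isomorphism
\[
D_\hbar(G/U_P)\cong\varinjlim\Ext^\bullet_{\LO}(\IC_E,i^!\IC_V).
\]
\item[(b)] There are isomorphisms of bimodules over $U_\hbar(\mathfrak l)^L$
\[
(V\otimes\M(\psi_L))^U\cong H^\bullet_{\LO}(\Gr_L,i^!\IC_V),
\]
which give an algebra isomorphism \eqref{eq:MWY} over $k$.
\item[(c)] If a prime $p$ violates (i) or (ii), then (a) and (b) are both false over $\Z_{(p)}$ for some $L,E,V$.
\end{enumerate}
\end{theorem}

So for odd $p$, the statements hold over $\Z_{(p)}$ exactly when $p$ is admissible. The case $L=G$ of (a), for tilting modules, is the loop-equivariant form of the full faithfulness behind Riche's modular Satake equivalence. The case $L=T$ is an integral form of the theorem of Ginzburg--Riche.

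For $k=\C$, let $D^G_{\rm perf}(U_\hbar(\fg))$ be the category of perfect equivariant right dg modules, with $\fg$ and $\hbar$ in degree $2$. Let $\mathsf R$ be the functor $M\mapsto(M\otimes_{U_\hbar(\fg)}\M_P)^{U_P}$, evaluated on resolutions by the free modules $V\otimes U_\hbar(\fg)$.

\begin{theorem}\label{thm:derived}
Let $k=\C$. For $H=G,L$ there are equivalences
\[
\Psi_H\colon D^H_{\rm perf}(U_\hbar(\fh))\xrightarrow{\ \sim\ } D^b_{\check H(\cO)\rtimes\mathbb G_m}(\Gr_H),
\]
extending the functors of \cite{BF} on free modules, such that $i^!\circ\Psi_G\cong\Psi_L\circ\mathsf R$. In particular $i^!\IC_{\rm reg}$ corresponds to $D_\hbar(G/U_P)$ with zero differential.
\end{theorem}

\begin{corollary}\label{cor:alg}
\begin{enumerate}
\item[(a)] For every $\Z'$-algebra $k$, the algebra $D_\hbar(G/U_P)$ over $k$ is obtained from the one over $\Z'$ by base change. Its quotient by $\hbar$ is $\cO(T^*(G_k/U_P))$.
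\item[(b)] Let $Q$ be another parabolic with Levi factor $L$, and let $k$ be an algebraically closed field over $\Z'$. Then $D_\hbar(G/U_P)\cong D_\hbar(G/U_Q)$ as $k$-algebras with $G\times L$-action.
\end{enumerate}
\end{corollary}

We leave two things open: whether condition (iii) is needed, and whether Theorem~\ref{thm:derived} holds in positive characteristic. We also do not compare our isomorphism \eqref{eq:MWY} over $\C$ with that of \cite{MWY}.

\begin{remark}[Normalizations]\label{rem:norm}
Let $2\check\rho$ and $2\check\rho_L$ be the sums of the positive coroots of $G$ and $L$. An element of $(V\otimes\M_P)^{U_P}$ of PBW degree $d$ and weight $\mu$ is placed in degree $d+\langle\mu,2\check\rho-2\check\rho_L\rangle$. With this grading $\Phi_{E,V}$ is homogeneous. The functor $\mathsf R$ includes the same shift.
\end{remark}

\subsection{Strategy of the proof}
We map both sides of Theorem~\ref{thm:main}(a) to one module $\sB(E,V)$ of bimodule homomorphisms. On the geometric side the map is cohomology. On the algebraic side it is given by Whittaker \emph{coinvariants}. These involve no denominators, so the $\Gamma$-gauge of \cite{MWY} does not appear. Each image is saturated and of full rank, hence is all of $\sB(E,V)$. A separate argument at $\hbar=0$ shows that the algebraic side commutes with reduction modulo $p$.

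Several ideas come from earlier work. The algebraic map is a family version of the functors of Soergel \cite{So} and Backelin \cite{Ba}. For $L=T$ and $k=\C$, the description by bimodule maps is due to Ginzburg--Kazhdan \cite{GK}. The induction over cells is Ginzburg's \cite{Gi91,Gi25}. Comparing bimodules over a localization of $\Z$ before reducing modulo $p$ is the method of \cite{MR}.

\subsubsection*{Organization}
\S\ref{sec:prelim} develops Kostant--Whittaker reduction over $\Z'$. The two sides are computed in \S\ref{sec:geom} and \S\ref{sec:alg}, and base change is proved in \S\ref{sec:fiber}. \S\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:alg}. Appendix~\ref{app} proves Theorem~\ref{thm:derived}.

\subsection{Conventions}
The base ring is $\Z'$ unless stated otherwise. Invariants are taken for group schemes, and differential operators have no divided powers. Equivariant parameters act on the \emph{right} of cohomology. Accordingly $\cF\star\cF'$ denotes the convolution usually written $\cF'*\cF$. The other choice replaces each algebra by its opposite.

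\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letter $H$ denotes a standard Levi subgroup of $G$, possibly $G$ itself. It comes with $B_H$, $U_H$, the opposite group $\bar U_H$, and the Weyl group $W_H$. Put $\sU_H=U_\hbar(\fh)$, $\sZ_H=\sU_H^H$ and $\sS=\sU_T$. Elements of $\sS$ are functions of $y\in\ft^*$ and $\hbar$.

By admissibility, no coroot vanishes modulo a prime of $\Z'$. Also there is $\rho\in\Lambda\otimes\Z'$ pairing to $1$ with each simple coroot. The Weyl group acts on $\sS$ by $w\cdot y=w(y+\hbar\rho)-\hbar\rho$. The \emph{Kazhdan degree} of a vector of weight $\mu$ is its PBW degree plus $\langle\mu,2\check\rho\rangle$.

Good filtrations, and Weyl filtrations, are stable under tensor product. The coalgebra $\cO(H)$ is a union of subcoalgebras that are lattices with good filtrations \cite[II.4, II.B]{Ja03}. Hence every finitely generated $H$-module is a quotient of a lattice with a Weyl filtration, namely a sum of duals of such a subcoalgebra.

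Let $\psi$ be a character of $\bar\fu$ with value $\pm1$ on generators of the negative simple root spaces. The signs are fixed in Proposition~\ref{prop:BF}. We extend $\psi$ by zero on $\fb$, and use the same letter for its restriction to $\fh$. We define $\psi_L$ on $\fu_L$ by conjugating $\psi|_{\bar\fu_L}$ by a lift of the longest element of $W_L$.

\subsection{Kostant theory}

\begin{lemma}\label{lem:K}
Put $\mathfrak c_H=\operatorname{Spec}(\sZ_H/\hbar)$ and $\Sigma=\psi+\bar\fu_H^\perp\subset\fh^*$.
\begin{enumerate}
\item[(K1)] The Harish-Chandra map identifies $\sZ_H$ with the polynomial ring $\sS^{W_H}$. Both $\sS$ and $\sU_H$ are free over it.
\item[(K2)] The map $\Sigma\to\mathfrak c_H$ is a trivial $\bar U_H$-torsor, and $H\times\Sigma\to\fh^*$ is smooth.
\item[(K3)] Modulo any admissible $p$, the zero fiber of $\fh^*\to\mathfrak c_H$ is reduced and equals $H\cdot\fb_H^\perp$. The orbit $B_H\cdot\psi$ is dense in $\fb_H^\perp$.
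\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about $\sS$ and $\sS^{W_H}$ are in \cite{De}. The Harish-Chandra map is bijective over $\mathbb Q$. The projection $\sU_H\to\sS$ is injective on invariants modulo each $p$, because $H\cdot\ft^*$ is dense in $\fh^*$. So the map is bijective over $\Z'$.

Under Jantzen's standard hypotheses, (K2) is \cite[3.2.1, 3.2.2, 3.3.1]{Ri}. Under the same hypotheses, the flatness of $\fh^*\to\mathfrak c_H$ and the description of its zero fiber are in \cite[\S\S6--7]{Ja04}. That fiber is an irreducible complete intersection, smooth at $\psi$ by (K2), and therefore reduced.

To reduce to this case, let $G'$ be the product of one $GL_n$ for each factor of $G$ of type $A$ with the simply connected covers of the other factors. Let $\tilde G$ be the neutral component of $G\times_{G_{\rm ad}}G'$. At an admissible $p$ both projections of $\tilde G$ are smooth, and $\tilde\fg$ is the sum of $\fg'$ and a central subalgebra. So $\tilde G$ satisfies the standard hypotheses. Now $\fh^*\subset\tilde\fh^*$ is the zero locus of linear invariants that belong to a system of free generators. The assertions for $H$ follow from those for $\tilde H$ by base change.

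The fibral criteria give flatness and (K2) over $\Z'$. Graded Nakayama then gives freeness of $\sU_H$.
\end{proof}

\subsection{Kostant--Whittaker reduction}
A \emph{Harish-Chandra bimodule} is a graded $H$-equivariant $\sU_H$-bimodule on which $x\in\fh$ satisfies $xm-mx=\hbar\operatorname{ad}(x)m$. For a lattice $V$, the free bimodule $\Fr(V)=V\otimes\sU_H$ has left action $x(v\otimes u)=\hbar\,xv\otimes u+v\otimes xu$. Put
\[
\W_H=\sU_H/\bar\fu_H^\psi\sU_H,\qquad \kappa_H(N)=(\W_H\otimes_{\sU_H}N)^{\bar U_H},\qquad \kappa_H(V)=\kappa_H(\Fr V).
\]
These reductions are $\sZ_H$-bimodules. The next proof follows Gan--Ginzburg \cite{GG}.

\begin{lemma}\label{lem:KW}
The functor $\kappa_H$ is exact, $\kappa_H(\sU_H)=\sZ_H$, and the natural map
\begin{equation}\label{eq:skr}
\kappa_H(N)\otimes_{\sZ_H}\W_H\longrightarrow\W_H\otimes_{\sU_H}N
\end{equation}
is bijective. In particular $\kappa_H$ is monoidal.
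\end{lemma}

\begin{proof}
We may assume that $N$ is finitely generated. Use the Kazhdan grading, and resolve $N$ by free bimodules. Then each $M=\operatorname{Tor}^{\sU_H}_j(\W_H,N)$ is a finitely generated $\bar U_H$-equivariant right $\sU_H$-module. On it, $x-\psi(x)$ acts as $-\hbar\operatorname{ad}(x)$ for $x\in\bar\fu_H$. So $M$ is finitely generated over $U_\hbar(\fb_H)$, hence bounded below in degree. The same bound holds for $H^\bullet(\bar U_H,M)$, since $\cO(\bar U_H)$ is non-negatively graded.

We claim that the higher Tor groups vanish, that $H^{>0}(\bar U_H,\W_H\otimes N)=0$, and that \eqref{eq:skr} is bijective. If $\hbar N=0$, we are restricting an equivariant sheaf on $\fh^*$ to $\Sigma$, and the claims follow from (K2). If $\hbar$ is injective on $N$, they follow from the case of $N/\hbar N$, by the long exact sequences and graded Nakayama. Any $N$ is a finite extension of bimodules of these two kinds, and $\W_H$ is free over $\sZ_H$ by (K2). This proves the claims. Finally $\sZ_H\to\kappa_H(\sU_H)$ is bijective modulo $\hbar$, hence bijective.
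\end{proof}

Let $\M_H=\sU_H/\sU_H\fu_H$ be the universal Verma module.\footnote{Thus $\M_G$ and $\M_L$ are Verma modules, while $\M_P$ is the parabolic module of the introduction.} By PBW, $\W_H\otimes_{\sU_H}\M_H=\sS$. So \eqref{eq:skr} gives
\begin{equation}\label{eq:K}
\sK_H(V):=\kappa_H(V)\otimes_{\sZ_H}\sS=\W_H\otimes_{\sU_H}(V\otimes\M_H)=V\otimes\sS .
\end{equation}
In the last equality $v$ corresponds to the class $[v\otimes1]$. In particular $\kappa_H(V)$ is free as a right $\sZ_H$-module.

The Verma flag of $V\otimes\M_H$ shows that $V_{\ge\mu}\otimes\sS$ is stable under the left action of $z\in\sZ_H$. On the graded piece $V_\mu\otimes\sS$, the element $z$ acts by $z(y+\hbar\mu)$. These characters are pairwise distinct, even on $\sZ_G\subset\sZ_H$. Over $\operatorname{Frac}\sS$, the module $\sK_H(V)$ is therefore the sum of the corresponding eigenspaces.

\subsection{Intertwiners and their composition}
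For a $G$-lattice $V$ and an $L$-lattice $E$, put
\begin{gather*}
\sN(V)=(V\otimes\M_P)^{U_P},\qquad \sA(E,V)=\Hom_P(E,V\otimes\M_P)=\Hom_L(E,\sN(V)),\\
\sB(E,V)=\Hom_{\sZ_G\text{-}\sZ_L}\bigl(\kappa_L(E),\ \kappa_G(V)\otimes_{\sZ_G}\sZ_L\bigr).
\end{gather*}
The module $\sB(E,V)$ has rank $m:=\sum_\mu\operatorname{rk}E_\mu\cdot\operatorname{rk}V_\mu$ over $\sZ_L$.

By Frobenius reciprocity, $\phi\in\sA(E,V)$ is the same as a $P$-equivariant map of $(\sU_G,\sU_L)$-bimodules
\[
\phi\colon\M_P\otimes_{\sU_L}\Fr(E)\longrightarrow\Fr(V)\otimes_{\sU_G}\M_P .
\]
Define a product by
\begin{equation}\label{eq:prod}
\phi\cdot\phi'=(\mathrm{id}_{\Fr V}\otimes\phi')\circ(\phi\otimes\mathrm{id}_{\Fr E'})\in\sA(E\otimes E',V\otimes V').
\end{equation}
We have $D_\hbar(G/U_P)=(\cO(L)\otimes\sN(\cO(G)))^L=\varinjlim\sA(E,V)$. Under this identification, \eqref{eq:prod} induces the multiplication $(a1)(b1)=ab1$.

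By PBW, $\W_G\otimes_{\sU_G}\M_P=\W_L$. Apply $\W_G\otimes_{\sU_G}-$ to $\phi$, use \eqref{eq:skr}, and take $\bar U_L$-invariants. This defines
\[
\V\colon\sA(E,V)\longrightarrow\sB(E,V),\qquad \W_G\otimes\phi=\V(\phi)\otimes\W_L .
\]
The map $\V$ respects composition. It also respects products, where the product on $\sB$ is defined by the analogue of \eqref{eq:prod}. After base change to $\sS$, the map $\V(\phi)$ is $[e\otimes1]\mapsto[\phi(e)]$ in the notation of \eqref{eq:K}.

\begin{lemma}\label{lem:stages}
Over any $\Z'$-algebra, $\kappa_L(D_\hbar(G/U_P))\cong D_\hbar(G/U,\psi_L)$ as $G$-equivariant algebras over $\sZ_L$. Hence $\kappa_L(\sN(V))\cong(V\otimes\M(\psi_L))^U$.
\end{lemma}

\begin{proof}
Cover $G/U_P$ by $L$-stable affine open sets, and let $\mathscr D$ be its sheaf of asymptotic differential operators. Let $\pi$ be the quotient map by $\bar U_L$. By exactness, $\kappa_L(D_\hbar(G/U_P))$ is the algebra of global sections of $\pi_*(\mathscr D/\bar\fu_L^\psi\mathscr D)^{\bar U_L}$.

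We compare this sheaf with $\pi_*(\mathscr D/\mathscr D\bar\fu_L^\psi)^{\bar U_L}$. Locally the torsor is $\Omega\times\bar U_L$. There $(\pi_*\mathscr D)^{\bar U_L}$ is generated by $D_\hbar(\Omega)$ and the right-invariant fields $\eta_x$ on $\bar U_L$. Write $\eta_x=\sum a_j\xi_{x_j}$ in terms of left-invariant fields. Unimodularity gives $\eta_x=\sum\xi_{x_j}a_j$, and invariance of $\psi$ gives $\sum a_j\psi(x_j)=\psi(x)$. So both sheaves are the quotient of $(\pi_*\mathscr D)^{\bar U_L}$ by the ideal generated by the $\eta_x-\psi(x)$. They are therefore canonically isomorphic.

The second sheaf is the reduction of $\mathscr D_G$ along $(\bar U_LU_P,\psi)$, performed in two stages. Right translation by our lift of the longest element of $W_L$ identifies it with the reduction along $(U,\psi_L)$. For the last assertion, apply the functor $(V\otimes-)^G$, which commutes with $\kappa_L$ by exactness.
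\end{proof}

\section{Equivariant localization}\label{sec:geom}

\subsection{Cohomology as a bimodule}
Let $A=\check T\times\mathbb G_m$. Identify $H_A^\bullet(\mathrm{pt})$ with $\sS$, sending a character $\check\lambda$ of $\check T$ to $\langle y+\hbar\rho,\check\lambda\rangle$. No admissible prime is a torsion prime of $\check H$. Thus $H^\bullet_{\check H\times\mathbb G_m}(\mathrm{pt})=\sZ_H$. By Leray--Hirsch, $A$-equivariant cohomology and Ext groups are obtained from $\check H\times\mathbb G_m$-equivariant ones by $-\otimes_{\sZ_H}\sS$.

Write $\HH_H$ for $\check H(\cO)\rtimes\mathbb G_m$-equivariant cohomology. The torsor $\check G(\C((t)))\to\Gr_G$ gives a second, left, action of $\sZ_G$ on the cohomology of any equivariant complex on $\Gr_G$. We choose the sign of $\hbar$ so that $z$ acts at $t^\mu$ by $z(y+\hbar\mu)$. The K\"unneth formula turns $\star$ into the tensor product of bimodules.

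The semi-infinite orbits filter $H_A(\IC_V)$ by submodules $F^{\ge\mu}$. The graded pieces are $V_\mu\otimes\sS$, with $V_\mu$ in degree $\langle\mu,2\check\rho\rangle$ \cite[\S3]{MV}. Since $F^{>\mu}$ lives in higher degrees, each $v\in V_\mu$ has a unique homogeneous lift to $F^{\ge\mu}$. This gives a canonical identification, for every lattice $V$ (cf.\ \cite[Lemma 2.2]{YZ}):
\begin{equation}\label{eq:MVbasis}
H_A(\IC_V)=V\otimes\sS .
\end{equation}

We use the following form of \cite[Theorem 6]{BF}. \emph{Over $\C$, for a suitable non-degenerate $\psi$, there are natural, monoidal, graded bimodule isomorphisms $\eta_V\colon\kappa_G(V)\to\HH_G(\IC_V)$. After base change to $\sS$ they preserve the filtrations and induce the identity on each $V_\mu\otimes\sS$.}

The last property is only a normalization. The filtrations are determined by the eigenvalues of $\sZ_G$, so they are preserved. The induced maps on graded pieces form a tensor automorphism, hence an element of $T(\C)$, which can be absorbed into $\psi$.

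\begin{proposition}\label{prop:BF}
The character $\psi$ takes values $\pm1$ on generators of the negative simple root spaces, and its restriction serves for every $H$. For every $H$-lattice $V$, the map $\eta_V$ restricts to an isomorphism $\kappa_H(V)\cong\HH_H(\IC_V)$ over $\Z'$.
\end{proposition}

\begin{proof}
By uniqueness of homogeneous lifts, $\eta_V\otimes\sS$ is the identity of $V\otimes\sS_\C$ in the coordinates \eqref{eq:K} and \eqref{eq:MVbasis}.

Fix a simple root $\alpha$. We may construct $\eta$ for a central extension of $G$ and then specialize. So assume that there is a dominant $\lambda$ with $\langle\lambda,\check\alpha\rangle=1$. For the dual Weyl module of highest weight $\lambda$, the submodule $F^{\ge\lambda-\alpha}$ is the equivariant homology of the line $\mathbb P^1$ through $t^\lambda$ and $t^{\lambda-\alpha}$. Its basis is $v_+=[t^\lambda]$, $v_-=[\mathbb P^1]$. The tangent weights of the line are $\pm(\check\alpha+\hbar)$. So the eigenline for the weight $\lambda-\alpha$ is spanned by
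\[
[t^{\lambda-\alpha}]=v_+\pm v_-(\check\alpha+\hbar).
\]
Let $f$ be the integral generator of $\fg_{-\alpha}$ with $fv_+=v_-$. The vector $v_-\otimes\check\alpha-v_+\otimes f$ of $V\otimes\M_G$ is killed by $\fu$. Its class in $\sK_G(V)$ is
\[
v_-(\check\alpha+\hbar)-\psi(f)v_+ ,
\]
and it spans the same eigenline. Hence $\psi(f)=\pm1$. The same line and the same classes compute the character for any $H$ having $\alpha$ as a root.

Both modules are thus defined over $\Z'$, and $\eta_V\otimes\sS$ identifies their integral forms. Since $\sZ_H$ is a direct summand of $\sS$, so does $\eta_V$.
\end{proof}

\subsection{Saturation on the geometric side}
For the rest of this section, $E$ has a Weyl filtration and $V$ a good filtration. Put $\cE=\IC_E$, $\cF=\IC_V$ and $\cK=i^!\cF$. At good primes, the Mirkovi\'c--Vilonen conjecture holds \cite{AR}, \cite[Theorem 1.7]{MR}. Together with duality, it gives:
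\begin{quote}
(P) The stalks of $\cE$ and the costalks of $\cF$ are free over $\Z'$. On each connected component, each of them lies in degrees of a single parity.
\end{quote}
Filter by the Iwahori orbits of $\Gr_L$. By (P), the equivariant groups $\Ext^\bullet(\cE,\cK)$ and $H^\bullet(\Gr_L,\cK)$ are free over the cohomology of a point. They therefore commute with change of coefficients and with forgetting loop rotation.

The next lemma is used in two settings. In the first, $\HH$ is $A$-equivariant cohomology over $\Z'$, and $\bar\sS=\sS$. In the second, $\HH$ is $\check T$-equivariant cohomology over $\Fp$, and $\bar\sS=\sS/(p,\hbar)$. In both, the weights of the Iwahori orbits are non-zero in $\bar\sS$. So over $\operatorname{Frac}\bar\sS$, localization decomposes $\HH(\cE)$ and $\HH(\cF)$ into summands indexed by the points $t^\mu$. Call a linear map \emph{diagonal} if it respects these decompositions. Let $i_\mu$ be the inclusion of $t^\mu$.

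\begin{lemma}\label{lem:cells}
Suppose that $\HH(i_\mu^!\cF)\to\HH(\cF)$ has torsion-free cokernel for every $\mu$. Then $\HH$ identifies the equivariant group $\Ext^\bullet(\cE,\cK)$ with the module of diagonal maps $\HH(\cE)\to\HH(\cF)$.
\end{lemma}

\begin{proof}
Work on one component of $\Gr_L$. Number the Iwahori orbits $Y_1,Y_2,\dots$ in the support of $\cE$ so that each union $Y_{\le n}$ is closed. Let $\cE_n$ be the $*$-restriction of $\cE$ to $Y_{\le n}$. We prove the statement for $\cE_n$ by induction on $n$.

Let $j$ be the inclusion of $Y_n$, and $t^\mu$ its fixed point. By (P) we have exact sequences
\begin{gather*}
0\to\Ext^\bullet(\cE_{n-1},\cK)\to\Ext^\bullet(\cE_n,\cK)\to\Ext^\bullet(j^*\cE,j^!\cK)\to0,\\
0\to\HH_c(Y_n,\cE)\to\HH(\cE_n)\to\HH(\cE_{n-1})\to0 .
\end{gather*}
On the affine space $Y_n$, both $j^*\cE$ and $j^!\cK$ are sums of shifted constant sheaves. Taking costalks at $t^\mu$ therefore gives
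\[
\Ext^\bullet(j^*\cE,j^!\cK)\cong\Hom_{\bar\sS}\bigl(\HH_c(Y_n,\cE),\HH(i_\mu^!\cF)\bigr).
\]
Under this isomorphism, the image of $\phi\in\Ext^\bullet(\cE_n,\cK)$ is the restriction of $\HH(\phi)$. Injectivity follows by induction.

Let $\theta\colon\HH(\cE_n)\to\HH(\cF)$ be diagonal. It sends $\HH_c(Y_n,\cE)$ into the part of $\HH(\cF)$ that lies in the $\mu$-summand. By hypothesis this part is $\HH(i_\mu^!\cF)$. So there is $\phi$ such that $\theta-\HH(\phi)$ kills $\HH_c(Y_n,\cE)$. The difference is a diagonal map on $\HH(\cE_{n-1})$, and the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:geom}
Cohomology and $\eta$ give an isomorphism $\Ext^\bullet_{\LO}(\cE,\cK)\cong\sB(E,V)$.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:cells} in the first setting. Over $\mathbb Q$, the non-equivariant map $H^\bullet(i_\mu^!\cF)\to H^\bullet(\cF)$ is injective. This is Ginzburg's purity argument \cite{Gi91}, which applies because $t^\mu$ has an attracting neighborhood. So the equivariant map is split injective over $\sS_{\mathbb Q}$. Modulo any $p$ it is injective, by localization. Its cokernel thus has no $\Z$-torsion and is rationally free, so it is torsion-free.

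The characters $z\mapsto z(y+\hbar\mu)$ are distinct, so a map is diagonal exactly when it is $\sZ_G$-linear. This proves the proposition after the faithfully flat base change $\sZ_L\to\sS$.
\end{proof}

Let $\delta$ be the skyscraper at the base point of $\Gr_G$, viewed as an $\LO$-equivariant complex. By adjunction, an element of $\Ext^\bullet(\cE,\cK)$ is a morphism $\delta\star\IC_E\to\IC_V\star\delta$. Products are defined as in \eqref{eq:prod}; this is the product given by the lax monoidal structure of $i^!$. As usual in geometric Satake, we modify it by a sign depending only on the connected components, so that the K\"unneth formula has no Koszul signs. Since $\eta$ is monoidal, Proposition~\ref{prop:geom} respects products and composition.

\section{Saturation on the algebraic side}\label{sec:alg}
Let $E$ and $V$ be arbitrary lattices. Put
\[
X_0=\Hom(E,V\otimes\M_P),\qquad X=X_0\otimes_{\sZ_L}\sS,\qquad Y=\Hom(E,V)\otimes\sS .
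\]
By (K1), $X$ is free over $\sS$, and $X^P=\sA(E,V)\otimes_{\sZ_L}\sS$. The projection $V\otimes\M_P\to V\otimes\M_G\to\sK_G(V)$ defines an $\sS$-linear map $r\colon X\to Y$. It is homogeneous for the Kazhdan grading, and on $X^P$ it equals $\V\otimes\sS$.

Modulo $\hbar$, elements of $X$ are $\Hom(E,V)$-valued functions on $\fu_P^\perp\times_{\mathfrak c_L}\ft^*$. There $r$ is evaluation at the points $(\psi+y,y)$.

\begin{lemma}\label{lem:inj}
For every homogeneous prime $\fq\subset\sS$, the map $(X/\fq X)^P\to Y/\fq Y$ is injective.
\end{lemma}

\begin{proof}
Choose $p$ such that $\fq\subset\fm=(p,\ft,\hbar)$. By (K3), $X/\fm X$ consists of $\Hom(E,V)$-valued functions on the reduced variety $P\cdot\fb^\perp$ over $\Fp$. The orbit $P\cdot\psi$ is dense in this variety. So $r$, which is evaluation at $\psi$, is injective on $(X/\fm X)^P$.

Let $\bar\fm$ be the image of $\fm$ in the domain $\sS/\fq$. The $\bar\fm$-adic filtration of the free module $X/\fq X$ is separated. A non-zero invariant therefore has a non-zero leading term in $(X/\fm X)^P\otimes\bar\fm^n/\bar\fm^{n+1}$ for some $n$. The map $r$ does not kill this term.
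\end{proof}

\begin{proposition}\label{prop:alg}
The map $\V\colon\sA(E,V)\to\sB(E,V)$ is bijective. Moreover, with $F=\operatorname{Frac}\sZ_L$,
\begin{equation}\label{eq:generic}
\sN(V)\otimes_{\sZ_L}F\cong\Fr(V|_L)\otimes_{\sZ_L}F .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: saturation.} Lemma~\ref{lem:inj} with $\fq=0$ shows that $\V$ is injective. Suppose that $r(x)\in gY$, where $x\in X^P$ and $g$ is a homogeneous prime element. The lemma with $\fq=(g)$ gives $x=gx'$, and $x'$ is invariant. So the graded module $Y/r(X^P)$ is torsion-free. Hence $\sB(E,V)/\V(\sA(E,V))$ is torsion-free. It remains to show that $\sA(E,V)$ has rank at least $m$, and we do this over $\mathbb Q$.

\emph{Step 2: generic splitting.} Let $V^n$ be the sum of the $V_\mu$ with $\langle\mu,2\check\rho-2\check\rho_L\rangle=n$. The tensor identity filters $V\otimes\M_P$, equivariantly for $P$, with quotients $\M_P\otimes_{\sU_L}\Fr(V^n)$.

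Choose $z\in\sZ_G$ such that the functions $z(y+\hbar\mu)$ are distinct as $\mu$ runs over the weights of $V$. Put
\[
g_n(x)=\prod_\mu\bigl(x-z(y+\hbar\mu)\bigr)\in\sZ_L[x],
\]
where the product is over the weights of $V^n$, with multiplicity. Let $z$ act on the left and the coefficients of $g_n$ on the right. Then $g_n(z)$ is an endomorphism of $\Fr(V^n)$ that kills $\sK_L(V^n)$. By Step 1 for the pair $(L,L)$, it is zero. So $g_n(z)$ kills the $n$-th quotient of the filtration.

The $g_n$ are pairwise coprime over $F$, so the filtration splits over $F$. Each $1\otimes\Fr(V^n)$ is $U_P$-invariant. We obtain an embedding of the right side of \eqref{eq:generic} into the left side.

\emph{Step 3: ranks.} By Kostant's separation of variables \cite{Ko}, $\Hom_L(E,\Fr(V|_L))$ has rank $\dim(E^*\otimes V)^T=m$. So $\sA(E,V)$ has rank at least $m$, and $\V$ is bijective. The two sides of \eqref{eq:generic} now have the same $L$-multiplicities, so the embedding is an isomorphism.
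\end{proof}

Propositions~\ref{prop:geom} and~\ref{prop:alg} together define $\Phi_{E,V}$, and prove Theorem~\ref{thm:main}(a) for $k=\Z'$.

\section{The fiber $\hbar=0$ in characteristic $p$}\label{sec:fiber}
Again let $E$ have a Weyl filtration and $V$ a good filtration. Fix an admissible prime $p$. Put $\fm=(p,\ft,\hbar)$ and $\bar\sS=\sS/(p,\hbar)$.

\begin{lemma}\label{lem:point}
For every $\mu$, the map $H^\bullet(i_\mu^!\IC_V;\Fp)\to H^\bullet(\IC_V;\Fp)$ is injective.
\end{lemma}

\begin{proof}
By $\check G$-equivariance we may assume that $\mu$ is dominant. Take $L=T$, and let $E$ be the character $\mu$. Then $X/\fm X=V\otimes\cO(\fb^\perp)\otimes(-\mu)$ over $\Fp$.

Kumar--Lauritzen--Thomsen \cite[Theorems 2 and 7]{KLT} prove, for good $p$, that a dominant line bundle on $T^*(G/B)$ has no higher cohomology and that its sections have a good filtration. Since $V^*$ has a Weyl filtration, it follows that $H^{>0}(B,X/\fm X)=0$.

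Generate $\fm$ by a regular sequence that starts with $p$. Apply Nakayama's lemma along this sequence, starting from its end. It shows that $H^{>0}(B,-)$ vanishes, locally at $p$, on $X$ and on all its successive quotients. Hence $X^B/\fm X^B=(X/\fm X)^B$. By Lemma~\ref{lem:inj}, this injects into $Y/\fm Y$. Under $\Phi_{E,V}$, the map $X^B/\fm X^B\to Y/\fm Y$ is the map in the statement.
\end{proof}

\begin{proposition}\label{prop:bc}
For every $\Z'$-algebra $k$,
\[
\sA(E,V)\otimes k=(X_0\otimes k)^P,\qquad (\sA(E,V)/\hbar)\otimes k=\bigl((X_0/\hbar)\otimes k\bigr)^P .
\]
\end{proposition}

\begin{proof}
Consider the maps
\[
X^P\otimes_\sS\bar\sS\longrightarrow(X\otimes_\sS\bar\sS)^P\longrightarrow Y\otimes_\sS\bar\sS .
\]
By Lemma~\ref{lem:point} and graded Nakayama, the hypothesis of Lemma~\ref{lem:cells} holds in the second setting. Through $\Phi_{E,V}$, that lemma shows that the image of the composite is the module of diagonal maps. This is a saturated submodule of rank $m$.

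The second arrow is injective by Lemma~\ref{lem:inj}. For generic $y$, the point $\psi+y$ is $U$-conjugate to $y$, so it is fixed by a conjugate of $T$ in $B$. The value of an invariant at this point thus lies in a space of dimension $m$. So the middle term has rank at most $m$, and the first arrow is surjective.

By faithful flatness, $X_0^P\to(X_0/(p,\hbar))^P$ is surjective, for every admissible $p$. Nakayama's lemma for $\hbar$ shows that $X_0^P\to(X_0/p)^P$ is surjective. Nakayama's lemma for all $p$, applied in each degree, shows that $X_0^P\to(X_0/\hbar)^P$ is surjective. In addition, $H^1(P,X_0)$ and $H^1(P,X_0/\hbar)$ have no $p$-torsion for any $p$. The universal coefficient theorem finishes the proof.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
The case $k=\Z'$ was proved in \S\ref{sec:alg}. The geometric side commutes with extension of scalars by (P), and the algebraic side by Proposition~\ref{prop:bc}. Passing to the limit gives the statement about algebras. The action of $G\times L$ is respected, by naturality in $V$ and $E$. \qed

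\subsection{Proof of Theorem~\ref{thm:main}(b)}
First let $k=\Z'$. Inside $\kappa_G(V)\otimes_{\sZ_G}\sZ_L=\HH_L(\Gr_G,\IC_V)$, define
\[
\mathsf T(V)=\sum_E\ \sum_{\theta\in\sB(E,V)}\theta(\kappa_L(E)),
\]
where $E$ runs over the lattices with a Weyl filtration. We identify both sides with $\mathsf T(V)$.

\emph{Step 1: the geometric side.} Put $\cK=i^!\IC_V$. The module $\HH_L(\Gr_L,\cK)$ is free. By localization it embeds in $\HH_L(\Gr_G,\IC_V)$, and it has rank $\operatorname{rk}V$. By Proposition~\ref{prop:geom} it contains $\mathsf T(V)$.

For the converse, filter it by supports in closed unions of $\check L(\cO)$-orbits. By (P), the graded piece for an orbit $j\colon O_\lambda\to\Gr_L$ is $\HH_L(O_\lambda,j^!\cK)$. Let $E$ be the Weyl module of highest weight $\lambda$, and put $d=\dim O_\lambda$. Again by (P), the map
\[
\Ext^\bullet(\IC_E,\cK)\longrightarrow\Ext^\bullet(j^*\IC_E,j^!\cK)=\HH_L(O_\lambda,j^!\cK)[-d]
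\]
is surjective. The boundary of $O_\lambda$ has codimension at least $2$. So $\IC_E={}^p\!H^0(j_!\underline{\Z}'[d])$ is also the top perverse cohomology sheaf of $\underline{\Z}'_{\overline{O}_\lambda}[d]$. This gives a class $u\in\HH_L(\IC_E)$ that restricts to $1$ on $O_\lambda$. The elements $\HH_L(\phi)(u)$ are supported on $\overline O_\lambda$, lie in $\mathsf T(V)$, and realize every leading term. By induction, $\HH_L(\Gr_L,\cK)=\mathsf T(V)$.

\emph{Step 2: the algebraic side.} Apply $(\W_G\otimes_{\sU_G}-)^{\bar U_L}$ to the action map $\M_P\otimes_{\sU_L}\sN(V)\to V\otimes\M_P$. This gives
\[
c\colon\kappa_L(\sN(V))\to\kappa_G(V)\otimes_{\sZ_G}\sZ_L,\qquad c\circ\kappa_L(\phi)=\V(\phi)
\]
for every $\phi\colon\Fr(E)\to\sN(V)$. Each finitely generated subbimodule of $\sN(V)$ is a quotient of some $\Fr(E)$, where $E$ is a graded lattice with a Weyl filtration. Since $\kappa_L$ is exact, every element of $\kappa_L(\sN(V))$ has the form $\kappa_L(\phi)(x)$. By Proposition~\ref{prop:alg}, the image of $c$ is $\mathsf T(V)$.

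The source of $c$ is torsion-free, by exactness. By \eqref{eq:generic} its rank is $\operatorname{rk}V$, which is the rank of $\mathsf T(V)$. So $c$ is injective.

\emph{Step 3: products and base change.} We have obtained an isomorphism
\[
\kappa_L(\sN(V))\xrightarrow{\ \sim\ }\HH_L(\Gr_L,\cK),\qquad\kappa_L(\phi)(x)\longmapsto\HH_L(\Phi_{E,V}(\phi))(\eta_Ex).
\]
This formula shows that it is a $\sZ_L$-bimodule map. The product of $\kappa_L(\phi)(x)$ and $\kappa_L(\phi')(x')$ is $\kappa_L(\phi\cdot\phi')(x\otimes x')$, and the analogous rule holds geometrically. So the isomorphism is multiplicative.

The target commutes with extension of scalars. So does $\sN(V)=\varinjlim_E\sA(E,V)$, by Proposition~\ref{prop:bc}, and so does the exact functor $\kappa_L$. Lemma~\ref{lem:stages} now gives (b) over $k$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}
Over $\Z_{(p)}$, the algebraic sides of (a) and (b) are submodules of free modules. So it suffices to find $p$-torsion on the geometric side.

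Suppose first that $H^\bullet(B\check G;\Z)$ has $p$-torsion. Take $L=G$, with $E$ and $V$ trivial. Both geometric sides are then $H^\bullet(B\check G;\Z_{(p)})[\hbar]$, which has torsion. By Borel \cite{Bo}, this covers every prime violating (i) or (ii), with two possible exceptions:
\begin{itemize}
\item $p=2$, and $\check G$ has a factor of type $C_n$ with $n\ge2$;
\item $p=3$, and $\check G$ has a factor of type $G_2$.
\end{itemize}

In these cases we use Juteau's examples \cite{Ju}. Take $L=T$ and $E$ trivial. Let $V$ be the dual Weyl module whose highest weight is the coroot of the highest root of that factor. Near $t^0$, the support of $\IC_V$ is the closure of the minimal nilpotent orbit $O$ of the factor. Put $d=\dim O$. Since $\IC_V={}^p\!H^0(j_*\underline{\Z}_{(p)}[d])$, its costalk at $t^0$ vanishes in degrees $n<2$ and equals $H^{d+n-1}(O)$ in degrees $n\ge2$.

In type $C_n$ we have $d=2n$, and $O$ is homotopy equivalent to $\mathbb{RP}^{4n-1}$. In type $G_2$ we have $d=6$, $H^7(O;\Z)=0$ and $H^8(O;\Z)=\Z/3$ \cite{Ju}. In both cases the lowest non-zero group of the costalk is $\Z/p$. It is also the lowest non-zero group of the $A$-equivariant costalk. That costalk is the geometric side of (a), and a direct summand of the geometric side of (b). \qed

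\subsection{Proof of Corollary~\ref{cor:alg}}
Part (a) is the limit of Proposition~\ref{prop:bc} over $E$ and $V$.

For (b), part (a) lets us work over the integral closure of $\Z'$ in $\overline{\mathbb Q}$. Proposition~\ref{prop:alg} remains true there, by flatness. Apply it to $Q$, using the Borel subgroup $B'=B_LU_Q$ and a non-degenerate character $\psi'$ that agrees with $\psi$ on $\bar\fu_L$.

The pairs $(B,\psi)$ and $(B',\psi')$ are conjugate under $G$ over this ring. So the two functors $\kappa_G$ are monoidally isomorphic. The two maps $\sZ_G\to\sZ_L$ differ by an automorphism $x\mapsto x+\hbar\chi(x)$ of $\sU_L$, where $\chi$ is a character of $\mathfrak l$. This automorphism acts on the bimodules $\kappa_L(E)$, compatibly with tensor products.

Hence the modules $\sB(E,V)$ for $P$ and for $Q$ are isomorphic, naturally in $E$ and $V$ and compatibly with products. Now pass to the limit. \qed

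\appendix
\section{Formality in characteristic zero}\label{app}
We prove Theorem~\ref{thm:derived} by a weight argument, as in \cite{BF}. Identify $\C$ with $\overline{\mathbb Q}_\ell$, and work with $\ell$-adic sheaves.

Let $\mathcal C$ be the dg category whose objects are the $\IC_V$ and the $\IC_E$, for irreducible representations $V$ of $G$ and $E$ of $L$. Within each family, take the equivariant $R\!\Hom$. Between the families, put
\[
\mathcal C(\IC_E,\IC_V)=R\!\Hom(\IC_E,i^!\IC_V),\qquad\mathcal C(\IC_V,\IC_E)=0 .
\]
Apply Theorem~\ref{thm:main}(a) to the pairs $(G,G)$, $(L,L)$ and $(G,L)$. It identifies $H^\bullet\mathcal C$ with the analogous category built from the $\Fr(V)$, the $\Fr(E)$ and the functor $\mathsf R$.

\emph{Step 1: a grading automorphism.} All our spaces and maps are defined over $\mathbb Q$. Choose a field automorphism $\sigma$ of $\C$ that acts on $H^2(\mathbb P^1,\overline{\mathbb Q}_\ell)$ by a scalar $q$ of infinite order, and fix $q^{1/2}$. Pullback by $\sigma$ commutes with $i^!$ and fixes each object of $\mathcal C$ up to isomorphism.

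The $A$-equivariant cohomology of an irreducible $\IC$ sheaf is a $\sigma$-equivariant subquotient of the shifted cohomology of a Bott--Samelson resolution. That resolution is an iterated $\mathbb P^1$-bundle. So we can scale the isomorphisms $\sigma^*\IC\cong\IC$ in such a way that $\sigma$ acts on cohomology of degree $n$ by $q^{n/2}$. By Proposition~\ref{prop:geom}, morphisms in $H^\bullet\mathcal C$ are detected on cohomology. We thus obtain an autoequivalence of $\mathcal C$ that acts on $H^n\mathcal C$ by $q^{n/2}$.

\emph{Step 2: formality.} Pass to a minimal $A_\infty$-model, with structure $m=m_2+m_3+\cdots$. On the bar construction, write the automorphism as $F_1\exp\xi$. Here $F_1=q^{\deg/2}$, and $\xi=\xi_2+\xi_3+\cdots$ is a coderivation. Then
\[
\exp(\operatorname{ad}\xi)\,m=\sum_n q^{(n-2)/2}m_n .
\]
Suppose that $n\ge3$ and $m_3=\dots=m_{n-1}=0$. Comparing terms of increasing arity gives $[\xi_a,m_2]=0$ for $a<n-1$, and then
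\[
[\xi_{n-1},m_2]=(q^{(n-2)/2}-1)\,m_n .
\]
The scalar is non-zero. So conjugation by the exponential of a multiple of $\xi_{n-1}$ removes $m_n$ and leaves the lower terms unchanged. These conjugations converge. Hence $\mathcal C$ is quasi-equivalent to $H^\bullet\mathcal C$, by a quasi-equivalence that is the identity on cohomology.

\emph{Step 3: conclusion.} The two derived Satake categories are generated by the $\IC_V$ and the $\IC_E$ respectively. They are therefore the categories of perfect modules over the two full subcategories of $\mathcal C$. The functor $i^!$ is given by the bimodule $\mathcal C(\IC_E,\IC_V)$. The same description holds on the algebraic side, with $H^\bullet\mathcal C$ in place of $\mathcal C$ and $\mathsf R$ in place of $i^!$. Step 2 now provides $\Psi_G$, $\Psi_L$ and the isomorphism $i^!\circ\Psi_G\cong\Psi_L\circ\mathsf R$.

On free modules, $\Psi_G$ and $\Psi_L$ are determined by $\eta$, and so agree with the functors of \cite{BF}. Finally, $\mathsf R(\Fr\,\cO(G))=D_\hbar(G/U_P)$. \qed

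\begin{thebibliography}{MWY}
\bibitem[AR]{AR} P.~Achar, L.~Rider, \emph{Parity sheaves on the affine Grassmannian and the Mirkovi\'c--Vilonen conjecture}, Acta Math. 215 (2015).
\bibitem[Ba]{Ba} E.~Backelin, \emph{Representation of the category $\cO$ in Whittaker categories}, IMRN 1997, no.~4.
\bibitem[BF]{BF} R.~Bezrukavnikov, M.~Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. 8 (2008); arXiv:0707.3799.
\bibitem[Bo]{Bo} A.~Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961).
\bibitem[De]{De} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973).
\bibitem[ELI]{ELI} \emph{Equivariant Levi isomorphism}, arXiv:2612.25575.
\bibitem[GG]{GG} W.~L.~Gan, V.~Ginzburg, \emph{Quantization of Slodowy slices}, IMRN 2002, no.~5.
\bibitem[Ga]{Ga} T.~Gannon, \emph{The cotangent bundle of $G/U_P$ and Kostant--Whittaker descent}, arXiv:2407.16844.
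\bibitem[Gi91]{Gi91} V.~Ginzburg, \emph{Perverse sheaves and $\C^*$-actions}, J. Amer. Math. Soc. 4 (1991).
\bibitem[Gi25]{Gi25} V.~Ginzburg, \emph{Pointwise purity, derived Satake, and symplectic duality}, arXiv:2508.15958.
\bibitem[GK]{GK} V.~Ginzburg, D.~Kazhdan, \emph{Differential operators on $G/U$ and the Gelfand--Graev action}, arXiv:1804.05295.
\bibitem[GR]{GR} V.~Ginzburg, S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, arXiv:1306.6754.
\bibitem[Ja03]{Ja03} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., AMS, 2003.
\bibitem[Ja04]{Ja04} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in Lie Theory, Progr. Math. 228, 2004.
\bibitem[Ju]{Ju} D.~Juteau, \emph{Cohomology of the minimal nilpotent orbit}, Transform. Groups 13 (2008); and \emph{Modular representations of reductive groups and geometry of affine Grassmannians}, arXiv:0804.2041.
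\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).
\bibitem[KLT]{KLT} S.~Kumar, N.~Lauritzen, J.~F.~Thomsen, \emph{Frobenius splitting of cotangent bundles of flag varieties}, Invent. Math. 136 (1999).
\bibitem[Ma]{Ma} M.~Macerato, \emph{Levi-equivariant restriction of spherical perverse sheaves}, arXiv:2309.07279.
\bibitem[MWY]{MWY} M.~Macerato, W.~Wei, P.~Yu, \emph{Equivariant Levi restriction}, arXiv:2611.31669.
\bibitem[MR]{MR} C.~Mautner, S.~Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018); arXiv:1501.07369.
\bibitem[MV]{MV} I.~Mirkovi\'c, K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).
\bibitem[Ri]{Ri} S.~Riche, \emph{Kostant section, universal centralizer, and a modular derived Satake equivalence}, Math. Z. 286 (2017); arXiv:1411.3112.
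\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).
\bibitem[YZ]{YZ} Z.~Yun, X.~Zhu, \emph{Integral homology of loop groups via Langlands dual groups}, Represent. Theory 15 (2011).
\end{thebibliography}
\end{document}
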